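\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\title{The growth of $p$-torsion in non-abelian $p$-adic Lie towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $\Z_p^d$-tower of graphs or of $3$-manifolds, the logarithmic size of the $p$-torsion, divided by the degree, tends to Iwasawa's invariant $\mu$. Let $G$ be a uniform pro-$p$ group, with $p$ odd. We show that this formula holds for all $G$-towers of closed $3$-manifolds if and only if $G$ is abelian. For every non-abelian $G$ there is a tower with $\mu=0$ whose $p$-torsion grows exponentially in the degree. The same failure occurs for numbers of spanning trees in branched towers of graphs, and for most $G$ in unbranched towers. For the Heisenberg group, we find an unbranched tower of graphs which obeys no polynomial formula of Greenberg's type.
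\end{abstract}

\section{Main theorem}

Fix an odd prime $p$. Iwasawa's theorem \cite{Iwasawa} gives the power of $p$ in the class numbers of a $\Z_p$-tower of number fields. We study the corresponding problem for towers of $3$-manifolds and of graphs whose Galois group $G$ is a $p$-adic Lie group. After passing to an open subgroup, we may take $G$ to be uniform, of dimension $d\geq 1$. Put $G_n=G^{p^n}$, so that $\Gamma_n=G/G_n$ has order $p^{dn}$.

For a finitely generated $\Z$-module or $\Z_p$-module $A$, write $p^{e(A)}$ for the order of its $p$-primary torsion. In a $G$-tower of $3$-manifolds $Y_n$, the quantity of interest is $e_n=e(H_1(Y_n,\Z))$. In a $G$-tower of graphs $X_n$ it is $e_n=\ord_p\kappa(X_n)$, where $\kappa$ counts spanning trees. Either kind of tower has an Iwasawa module over $\Lambda=\Z_p[[G]]$, and hence an invariant $\mu$ (cf. Section \ref{Review}). One can also begin with a finitely generated $\Lambda$-module $M$ and put $e_n=e(M_{G_n})$.

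Suppose that $G=\Z_p^d$. Then for modules, and therefore for unbranched towers, one has
\begin{equation}\label{Formula}
e_n=\mu p^{dn}+O(np^{(d-1)n}),
\end{equation}
by work of Cuoco--Monsky \cite{CM} and Liang--Lim \cite{LL}. See \cite{SW,HMM,TU} for knots and links. For unbranched towers of graphs, $e_n$ is even a polynomial in $n$ and $p^n$ once $n$ is large \cite{DV,KM}. This is the analogue of a conjecture of Greenberg. Wan proved that conjecture for function fields, and proposed extending it to all $p$-adic Lie towers \cite{Wan}.

For general $G$, Perbet \cite{Perbet} showed that a torsion module satisfies \eqref{Formula} if $M_{G_n}$ is replaced with $M_{G_n}/p^n$. The question is whether this truncation can be removed. The full torsion is studied for certain metabelian towers of number fields in \cite{Lei,LL}, and the problem of non-abelian towers of graphs is raised in \cite{RV}. It turns out that even the leading term of \eqref{Formula} is special to abelian groups.

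\begin{thm}\label{MainTheorem}
For a uniform pro-$p$ group $G$ of dimension $d$, the following are equivalent.
\begin{enumerate}
\item The group $G$ is abelian.
\item For every finitely generated $\Lambda$-module $M$, we have $e(M_{G_n})/p^{dn}\to\mu(M)$.
\item For every $G$-tower of closed orientable $3$-manifolds $Y_n$, we have $e(H_1(Y_n,\Z))/p^{dn}\to\mu$.
\end{enumerate}
If $G$ is not abelian, there is a tower as in (3) with $\mu=0$, and a constant $c>0$, such that $e(H_1(Y_n,\Z))\geq cp^{dn}$ for all large $n$.
\end{thm}

Hadamard's inequality gives $e_n=O(p^{dn})$ in any tower of $3$-manifolds, so this is the largest possible order of growth.

The module behind Theorem \ref{MainTheorem} is $\Lambda/f\Lambda$, where
\[ f=(x-1)(y^{-1}-p)(x-1) \]
for suitable non-commuting $x,y\in G$. The mechanism is a $p$-adic form of the familiar discrepancy between circulant and Toeplitz determinants, for a symbol with nonzero winding number \cite{BS}. If $y$ is a cyclic permutation matrix of size $N$, then $\det(y^{-1}-p)$ is a $p$-adic unit. But deleting the first row and column leaves a triangular matrix, with determinant $\pm p^{N-1}$. The two factors $x-1$ carry out this deletion on a positive proportion of the regular representation of $\Gamma_n$ (Lemma \ref{LemmaCompression}). The outcome is a finite group with roughly $p^{(d-1)n}$ cyclic factors, each of length roughly $p^n$ (Proposition \ref{PropCokernel}). Reduction modulo $p^n$ loses almost all of it.

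In these examples the homology groups are infinite. Graphs provide examples in which the groups are finite, as class groups are.

\begin{thm}\label{TheoremGraphs}
Let $G$ be a non-abelian uniform pro-$p$ group. There is a $G$-tower of graphs $X_n$, branched over at most two vertices, with $\mu=0$ and
\[ \liminf_{n\to\infty}\frac{\ord_p\kappa(X_n)}{p^{dn}}>0. \]
If the Lie algebra of $G$ has a non-abelian solvable subalgebra, the tower may be taken to be unbranched.
\end{thm}

The last hypothesis holds for all non-abelian solvable $G$, and for open subgroups of $\mathrm{SL}_r(\Z_p)$ and $\mathrm{GL}_r(\Z_p)$ with $r\geq2$. It fails only when the Lie algebra is reductive with anisotropic semisimple part. We do not know whether unbranched examples exist in that case.

One might still hope for a polynomial formula whose leading coefficient differs from $\mu$. This too is false.

\begin{thm}\label{TheoremIrregular}
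Let $G$ be the uniform Heisenberg group of dimension $3$ (cf. Section \ref{Heisenberg}). There is an unbranched $G$-tower of graphs with $\mu=0$ for which each of the inequalities
\[ \ord_p\kappa(X_n)<n^3p^{2n},\qquad \ord_p\kappa(X_n)>p^{3n}/n \]
holds for infinitely many $n$. In particular, $\ord_p\kappa(X_n)$ is not eventually a polynomial in $n$ and $p^n$.
\end{thm}

\section{Review of towers and their Iwasawa modules}\label{Review}

\subsection{Uniform groups}

Our reference is \cite{DDMS}. The group $G$ has a Lie lattice $L$, free of rank $d$ over $\Z_p$, with $[L,L]\subset pL$. The exponential $L\to G$ is a bijection, and
\[ \exp(U)G_n=\exp(U+p^nL),\qquad \exp(U)\exp(V)\exp(-U)=\exp(e^{\ad U}V). \]
If $U\in L$ and $V\in p^{n-1}L$, then
\begin{equation}\label{BCH}
\exp(U)\exp(V)\equiv\exp(U+V)\equiv\exp(V)\exp(U)\pmod{G_n}.
\end{equation}
Indeed, a Lie monomial of degree $j\geq2$ in $U$ and $V$ lies in $p^{n+j-2}L$, while its coefficient in the Campbell--Hausdorff series has valuation at least $-\lfloor(j-1)/(p-1)\rfloor$.

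\subsection{The invariant $\mu$}

The rings $\Lambda$ and $\Omega=\F_p[[G]]$ are noetherian local domains. We use right modules, so that elements of a group ring act as operators by left multiplication. We write $f\mapsto f^*$ for the anti-involution induced by $g\mapsto g^{-1}$. On $\Z[\Gamma_n]$, the operator $f^*$ is the transpose of $f$.

Let $M$ be a finitely generated $\Lambda$-module, with $p$-power torsion submodule $M(p)$. One defines
\[ \mu(M)=\sum_{i\geq0}\rk_\Omega\, p^iM(p)/p^{i+1}M(p). \]
This is additive in short exact sequences of torsion modules \cite{Venjakob}.

\begin{lm}\label{LemmaMu}
If $f\in\Lambda$ is nonzero modulo $p$, then $\Lambda/f\Lambda$ is a torsion module without $p$-torsion. In particular its $\mu$-invariant vanishes.
\end{lm}

\begin{proof}
It is torsion because $f\neq0$. If $p\alpha=f\beta$, then $p$ divides $\beta$, since $\Omega$ is a domain. Thus $\alpha\in f\Lambda$.
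\end{proof}

The implication (1)$\Rightarrow$(2) of Theorem \ref{MainTheorem} is known. For torsion modules satisfying a rank condition it goes back to \cite{CM}.

\begin{thm}[{\cite[Theorem 2.4.1]{LL}}]\label{TheoremAbelian}
Let $G=\Z_p^d$, and let $M$ be a finitely generated $\Lambda$-module, not necessarily torsion. Then $e(M_{G_n})=\mu(M)p^{dn}+O(np^{(d-1)n})$.
\end{thm}

\subsection{Towers of $3$-manifolds}

A \emph{$G$-tower of $3$-manifolds} is given by a closed connected orientable $3$-manifold $Y_0$ and a homomorphism $\pi_1(Y_0)\to G$ with dense image. Its layer $Y_n$ is the resulting cover with group $\Gamma_n$. Its Iwasawa module is the completed homology $\widetilde H_1=\varprojlim H_1(Y_n,\Z_p)$, as in \cite{CE}, and we put $\mu=\mu(\widetilde H_1)$.

\begin{lm}\label{LemmaTowerModule}
There is a finitely generated $\Lambda$-module $M$ with $\mu(M)=\mu$ and $e(M_{G_n})=e(H_1(Y_n,\Z))$ for all $n$.
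\end{lm}

\begin{proof}
A triangulation of $Y_0$ gives a complex $C_\bullet$ of finite free $\Lambda$-modules, whose $G_n$-coinvariants are the chains of $Y_n$. Let $M=\cok(C_2\to C_1)$. There are exact sequences
\[ 0\to H_1(Y_n,\Z_p)\to M_{G_n}\to (C_0)_{G_n},\qquad 0\to\widetilde H_1\to M\to C_0. \]
In each of them the last term has no $p$-torsion, so the first two terms have the same $p$-power torsion.
\end{proof}

\subsection{Towers of graphs}

Our graphs are finite, and may have loops and multiple edges. For a connected graph $X$, let $\Pic X$ be the cokernel of the Laplacian $\Delta$ on the free abelian group on the vertices. It is the direct sum of $\Z$ and a group of order $\kappa(X)$. Write $\det'$ for the product of the nonzero eigenvalues of a matrix; for an integer matrix this is a nonzero integer. The matrix-tree theorem says that
\begin{equation}\label{MatrixTree}
\kappa(X)\cdot\#\{\text{vertices of }X\}={\det}'\Delta.
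\end{equation}

Let $X_0$ be a graph with oriented edges. Suppose that each edge carries a label $g\in G$, and that each vertex $v$ carries a closed subgroup $I_v\subset G$. The vertices of $X_n$ above $v$ are the cosets in $I_v\backslash\Gamma_n$. For each edge from $v$ to $v'$ with label $g$, and each $\gamma\in\Gamma_n$, there is an edge of $X_n$ joining $I_v\gamma$ to $I_{v'}g\gamma$. If all the $X_n$ are connected, they form a \emph{$G$-tower of graphs}. It is \emph{branched} over those $v$ with $I_v\neq1$, cf. \cite{GV}.

The Iwasawa module of the tower is $\varprojlim(\Pic X_n\otimes\Z_p)$, with transition maps induced by the projections on vertices. Its $\mu$-invariant is denoted $\mu$. For an unbranched tower, the Laplacians of the $X_n$ are the images of a single square matrix over $\Lambda$, and the Iwasawa module is the cokernel of that matrix.

\section{Pairs of non-commuting elements}

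We first treat a group for which everything can be computed from the irreducible representations. After that we isolate the part of the computation which survives in every non-abelian $G$.

\subsection{The Heisenberg setting}\label{Heisenberg}

Let $L$ have basis $U,V,Z$, where $[U,V]=pZ$ and $Z$ is central. We call the corresponding $G$ the uniform Heisenberg group. Let $x,y,t$ be the exponentials of $U,V,Z$. Then $\Gamma_n$ is generated by these three elements of order $p^n$, with $t$ central and $xyx^{-1}=yt^p$.

The irreducible representations $\rho$ of $\Gamma_n$ over $\overline\Q_p$ are as follows, for $n\geq1$. The element $t$ acts by a $p^n$th root of unity $\theta$. Let $q=p^k$ be the order of $\theta^p$, so that $0\leq k<n$. Then $x^q$ and $y^q$ act by $p^{n-k}$th roots of unity $\xi$ and $\eta$. Each triple $(\theta,\xi,\eta)$ comes from exactly one $\rho$, which has dimension $q$. The eigenvalues of $\rho(y)$ are the $q$th roots of $\eta$, and $\rho(x)$ permutes the eigenlines cyclically. Since $q$ is odd, every Laurent polynomial $A$ satisfies
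\begin{equation}\label{HeisenbergDet}
\det\rho(x-A(y))=\xi-\prod_{\omega^q=\eta}A(\omega).
\end{equation}
The number of $\theta$ belonging to a given $k$ is $\tau_0=p$, or $\tau_k=(p-1)p^k$ if $k>0$. In particular
\begin{equation}\label{SumOfDimensions}
\sum_\rho\dim\rho=\sum_{k=0}^{n-1}\tau_k\,p^{2(n-k)}p^k\leq np^{2n+1}.
\end{equation}

\begin{ex}
Let $M=\Lambda/(x-1+py)\Lambda$. By Lemma \ref{LemmaMu} we have $\mu(M)=0$. The determinant \eqref{HeisenbergDet} is $\xi-1+p^q\eta$. Its valuation is $q$ if $\xi=1$, and its valuations for the other $\xi$ add up to $n-k$. So $M_{G_n}$ is finite, and
\[ e(M_{G_n})=p^n\sum_{k=0}^{n-1}\tau_k(p^k+n-k)=p^n\left(\frac{p^{2n}-1}{p+1}+\frac{p^{n+1}-1}{p-1}\right). \]
Thus $e(M_{G_n})/p^{3n}$ tends to $1/(p+1)$, which is not even an integer.

Here $G=H\rtimes\Z_p$, where $H\cong\Z_p^2$ is generated by $y$ and $t$. Since $M_H\cong\Z_p$, the module $M$ is finitely generated over $\Z_p[[H]]$. This is the finiteness hypothesis under which \cite{Lei,LL} state class number formulas of size $O(np^{(d-1)n})$. We see that such formulas do not hold for all modules of this kind. We make no claim about class groups themselves.
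\end{ex}

\subsection{The general setting}\label{GeneralSetting}

\begin{Def}
A \emph{good pair} consists of $U,V\in L$ such that $[U,V]=p^aZ$ for an integer $a\geq1$ and an element $Z\in L$, with $U$ and $Z$ linearly independent in $L/pL$. We put $x=\exp U$ and $y=\exp V$.
\end{Def}

\begin{lm}\label{LemmaGoodPair}
If $G$ is not abelian, there is a good pair. If $L\otimes\Q_p$ has a non-abelian solvable subalgebra, there is a good pair for which the elements $x^jyx^{-j}$ commute with one another.
\end{lm}

\begin{proof}
Choose two members $U,V$ of a basis of $L$ which do not commute, and write $[U,V]=p^aZ$ with $Z\notin pL$. Modulo $p$, the vector $Z$ is proportional to at most one of $U$ and $V$. So one of $(U,V)$ and $(V,U)$ is good.

For the second claim, let $\mathfrak s$ be a non-abelian solvable subalgebra of least dimension. It has an ideal $\mathfrak a$ of codimension one, which must be abelian. Choose $U$ with $\mathfrak s\cap L=\Z_pU\oplus(\mathfrak a\cap L)$, and choose $V\in\mathfrak a\cap L$ with $[U,V]\neq0$. Write $[U,V]=p^aZ$ with $Z\in L\setminus pL$. Then $Z\in\mathfrak a\cap L$. Since $\mathfrak s\cap L$ is a direct summand of $L$, the pair is good. All the $x^jyx^{-j}$ lie in the abelian group $\exp(\mathfrak a\cap L)$.
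\end{proof}

Fix a good pair and an integer $n>a$. Put
\[ N=p^{n-a},\qquad r_n=(p-1)p^{(d-1)n-1},\qquad z=\exp(p^{n-1}Z)\in\Gamma_n. \]
Note that
\begin{equation}\label{Size}
Nr_n=\frac{p-1}{p^{a+1}}\,p^{dn}.
\end{equation}
In $\Gamma_n$, the element $x$ has order $p^n$. The element $z$ has order $p$, and it is central by \eqref{BCH}. It does not lie in $\langle x\rangle$, because $U$ and $Z$ are independent modulo $p$.

\begin{lm}\label{LemmaCommutator}
The following hold in $\Gamma_n$, for $k\in\Z$.
\begin{enumerate}
\item If $N$ divides $k$, then $y^k$ commutes with $x$.
\item If $N$ does not divide $k$, then $x^sy^kx^{-s}=zy^k$ for some $s$.
\end{enumerate}
\end{lm}

\begin{proof}
For $j\geq2$ we have $(\ad U)^jV\in p^{a+j-1}L$ and $\ord_p(j!)\leq j-2$. Hence for $s\in\Z_p$,
\[ x^sy^kx^{-s}=\exp(ke^{s\ad U}V)\in\exp\left(kV+skp^aZ+skp^{a+1}L\right). \]
For (1), take $s=1$. For (2), take $s=p^{n-1-a}/k$, which lies in $\Z_p$, and apply \eqref{BCH}.
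\end{proof}

Let $R=\Z_p[\Gamma_n]$, a local ring. Consider the elements
\[ \nu=1+x+\dots+x^{p^n-1},\qquad \sigma=1+z+\dots+z^{p-1}. \]
The module $\nu R$ has a basis indexed by $\langle x\rangle\backslash\Gamma_n$, and $\langle z\rangle$ permutes this basis freely. Therefore
\[ W=\{v\in\nu R\mid\sigma v=0\} \]
is a $\Z_p$-direct summand of $\nu R$, of rank $r_n$.

\begin{lm}\label{LemmaCompression}
Let $\psi=\sum_{k\in\Z}c_ky^k$, where $c_k\in\Z_p$ tends to $0$ as $|k|\to\infty$. The operator
\[ T_\psi\colon\nu R\to\nu R,\qquad v\mapsto\nu\psi v \]
preserves $W$, and acts on $W$ as multiplication by $p^n\sum_{N\mid k}c_ky^k$.
\end{lm}

\begin{proof}
It preserves $W$ because $\sigma$ is central. Let $v\in W$. If $N\mid k$, then $\nu y^kv=y^k\nu v=p^ny^kv$. Otherwise Lemma \ref{LemmaCommutator} gives
\[ \nu y^k\nu=\nu x^sy^kx^{-s}\nu=z\nu y^k\nu. \]
In that case $\nu y^kv$ is fixed by $z$ and killed by $\sigma$, so it vanishes.
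\end{proof}

\section{Proofs of the theorems}

From now on $G$ is non-abelian, and we keep the notation of Section \ref{GeneralSetting}. Let $F$ be a finitely generated free group, with a homomorphism $F\to G$ of dense image. We arrange that two of the free generators map to $x$ and $y$, and we denote them by the same letters.

\subsection{A cokernel calculation}

\begin{prop}\label{PropCokernel}
Let $\psi$ be as in Lemma \ref{LemmaCompression}, and assume that $\psi\in\Lambda^\times$. Suppose that in $R$, the sum $\sum_{N\mid k}c_ky^k$ equals $p^b$ times a unit of the subring $\Z_p[y^N]$. Put $f=(x-1)\psi^{-1}(x-1)$. Then
\[ e(R/fR)\geq(n+b-1)r_n. \]
\end{prop}

\begin{proof}
On $R$, the kernel of $x-1$ is $\nu R$, and the kernel of $\nu$ is $(x-1)R$. We get isomorphisms
\[
\frac{(x-1)R}{fR}\;\xleftarrow{\;x-1\;}\;\frac{R}{\nu R+\psi^{-1}(x-1)R}\;\xrightarrow{\;\psi\;}\;\frac{R}{\psi\nu R+(x-1)R}\;\xrightarrow{\;\nu\;}\;\frac{\nu R}{\nu\psi\nu R}.
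\]
Thus $\cok T_\psi$ is a submodule of $R/fR$.

By Lemma \ref{LemmaCompression} we have $T_\psi W=p^{n+b}W$. So the image of $W$ in $\cok T_\psi$ is finite. To bound its order from below, suppose that $v\in\nu R$ and $T_\psi v\in W$. The element $p-\sigma$ commutes with $T_\psi$, carries $\nu R$ into $W$, and acts on $W$ as $p$. Therefore
\[ pT_\psi v=T_\psi(p-\sigma)v\in p^{n+b}W. \]
This shows that the image of $W$ in $\cok T_\psi$ surjects onto $W/p^{n+b-1}W$.
\end{proof}

\begin{ex}\label{ExampleMain}
Take $\psi=\sum_{k\geq1}p^{k-1}y^k$, so that $\psi^{-1}=y^{-1}-p$. The terms with $N\mid k$ add up to $p^{N-1}y^N(1-p^Ny^N)^{-1}$, and so $b=N-1$. Since $n\geq2$, the element $f=(x-1)(y^{-1}-p)(x-1)$ of $\Z[F]$ satisfies
\[ e(R/fR)\geq Nr_n. \]
It is nonzero in the domain $\Omega$, so $\mu(\Lambda/f\Lambda)=0$.
\end{ex}

If $f$ is not required to come from $\Z[F]$, there is no bound at all. For any strictly increasing sequence of positive integers $b_j$, the series $\psi=y+\sum_{j\geq1}p^{b_j}y^{p^j}$ gives a cyclic module $M$ with $\mu(M)=0$ and $e(M_{G_n})\geq b_{n-a}$ for all $n>a$.

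\subsection{The cokernel as homology of a $3$-manifold}

The next result is an instance of Wall's realization of intersection forms \cite[\S5]{Wall}. We recall the construction.

\begin{prop}\label{PropManifold}
For every $f\in\Z[F]$ there is a $G$-tower of $3$-manifolds with exact sequences
\[ 0\to\frac{\Z[\Gamma_n]}{f\Z[\Gamma_n]}\oplus\frac{\Z[\Gamma_n]}{f^*\Z[\Gamma_n]}\to H_1(Y_n,\Z)\to E_n\to0, \]
compatible as $n$ varies, in which each $E_n$ is torsion-free.
\end{prop}

\begin{proof}
Take an orientable $4$-dimensional handlebody with one $0$-handle, and with one $1$-handle for each generator of $F$. Its boundary has fundamental group $F$. Inside a ball in the boundary, choose a zero-framed unlink $K_1\cup K_2$. Write $f$ as a sum of terms $\pm g$ with $g\in F$. For each term, push a finger out of $K_1$ along a path representing $g$, and pass it through $K_2$ once with the given sign. This is an isotopy of $K_1$ by itself, and we carry the framing along. Attach $2$-handles along the resulting link to obtain a $4$-manifold $P$. Let $Y_0=\partial P$.

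Both attaching circles are null-homotopic. So $P$ is homotopy equivalent to a wedge of circles and two $2$-spheres, and $\pi_1(P)=F$. For $i=1,2$, the core of the $i$th $2$-handle, the trace of the isotopy, and a disc bounding the original $K_i$ form an embedded sphere $S_i$ with trivial normal bundle. The spheres $S_1$ and $S_2$ meet once for each term of $f$. Their equivariant intersection matrix is therefore
\[ \begin{pmatrix}0&f^*\\ f&0\end{pmatrix}. \]

Turning the handles upside down, we obtain $P$ from its boundary by attaching handles of index at least $2$. Hence $\pi_1(Y_0)\to F$ is surjective, and we have a $G$-tower. Let $P_n$ be the $\Gamma_n$-cover of $P$. Then $Y_n=\partial P_n$, and there is an exact sequence
\[ H_2(P_n,\Z)\to H_2(P_n,Y_n,\Z)\to H_1(Y_n,\Z)\to H_1(P_n,\Z)\to0. \]
The group $E_n=H_1(P_n,\Z)$ is torsion-free. The lifts of the $S_i$ form a basis of $H_2(P_n,\Z)$. By Poincar\'e--Lefschetz duality, the lifts of the cocores of the $2$-handles form the dual basis of $H_2(P_n,Y_n,\Z)$. In these bases the first map is the displayed matrix. The bases are compatible with the covering maps, and the proposition follows.
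\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Theorem \ref{TheoremAbelian} shows that (1) implies (2), and Lemma \ref{LemmaTowerModule} shows that (2) implies (3).

Suppose that $G$ is not abelian. Apply Proposition \ref{PropManifold} to the element $f$ of Example \ref{ExampleMain}. For $n>a$ we get $e(H_1(Y_n,\Z))\geq Nr_n$, which is a fixed positive multiple of $p^{dn}$ by \eqref{Size}. Tensoring with $\Z_p$ and passing to the limit gives an exact sequence
\[ 0\to\Lambda/f\Lambda\oplus\Lambda/f^*\Lambda\to\widetilde H_1\to\varprojlim(E_n\otimes\Z_p)\to0. \]
The right-hand term has no $p$-torsion, and by Lemma \ref{LemmaMu} neither does the left-hand term. So $\mu=0$, and (3) fails.
\end{proof}

\subsection{Graphs with prescribed Laplacian}

The off-diagonal entries of a Laplacian are never positive. We get around this restriction by doubling the vertices, a device which Gremban used to convert diagonally dominant matrices into Laplacians \cite{Gremban}.

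Call an element $h=\sum h_gg$ of $\Z[F]$ \emph{dominant} if $h^*=h$ and
\[ h_1>2+p^2\Bigl(2\rk F+\sum_{g\neq1}|h_g|\Bigr). \]
Fix a free generator $t$ of $F$ whose image in $G$ is nontrivial.

\begin{lm}\label{LemmaDoubling}
Let $h$ be dominant. There is a graph with two vertices $v_+,v_-$ and with labels in $F$, which defines an unbranched $G$-tower for every homomorphism $F\to G$ with dense image. The Laplacian of $X_n$ commutes with the involution exchanging $(\gamma,v_+)$ and $(\gamma,v_-)$. It acts on the even and odd parts as multiplication by elements $D_+,D_-\in\Z[F]$, where
\[ D_+\equiv2(2-t-t^{-1})\pmod{p^2},\qquad D_-=2h. \]
\end{lm}

\begin{proof}
Let $s$ run over the free generators, and put
\[ w=\sum_{g\neq1}w_gg=t+t^{-1}+p^2\Bigl(\sum_s(s+s^{-1})+\sum_{g\neq1}|h_g|g\Bigr). \]
Write $|w|=\sum w_g$. Then $w^*=w$, and we have $w_g\geq|h_g|$ and $|w|<h_1$. The edges of the graph are as follows.
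\begin{itemize}
\item For each pair $\{g,g^{-1}\}$ with $g\neq1$, there are $w_g-h_g$ loops labeled $g$ at each vertex.
\item For each $g\neq1$, there are $w_g+h_g$ edges labeled $g$ from $v_+$ to $v_-$.
\item There are $h_1-|w|$ edges labeled $1$ from $v_+$ to $v_-$.
\end{itemize}
There is an edge labeled $1$, and every free generator occurs as a label. Hence $X_n$ is connected.

Let $h'=h-h_1$. Each vertex has degree $|w|+h_1$, and the Laplacian is
\[ \begin{pmatrix}B&-C\\-C&B\end{pmatrix},\qquad B=|w|+h_1-w+h',\quad C=h_1-|w|+w+h'. \]
Thus $D_+=B-C=2(|w|-w)$ and $D_-=B+C=2h$.
\end{proof}

Since $X_n$ is connected, the kernel of its Laplacian lies in the even part. In particular $h$ is nonsingular on $\Z[\Gamma_n]$. By \eqref{MatrixTree},
\begin{equation}\label{TreeFormula}
\ord_p\kappa(X_n)=\ord_p{\det}'(D_+\mid R)+\ord_p\det(h\mid R)-dn.
\end{equation}

\subsection{Unbranched towers}\label{Unbranched}

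In this subsection we assume that the conjugates $y_j=x^{-j}yx^j$ commute with one another.

\begin{prop}\label{PropDeterminant}
Let $A\in1+pT\Z[T]$ have degree at most $\ell$, where $\ell\geq1$. Then
\[ \ord_p\det(x-A(y)\mid R)\geq Nr_n/\ell. \]
\end{prop}

\begin{proof}
Let $R'\subset R$ be the kernel of $\sigma$. It is a two-sided ideal and a $\Z_p$-direct summand, so it suffices to prove the bound on $R'$. Since $R$ is free over $\Z_p[\langle x\rangle\times\langle z\rangle]$, the ideal $R'$ is free of rank $r_n$ over $\Z_p[\langle x\rangle]$.

Write $x-A(y)=(1-\beta)x$ with $\beta=A(y)x^{-1}$. Then $\beta^{p^n}=Q(1)$, where
\[ Q(T)=\prod_{j=0}^{p^n-1}A(Ty_j). \]
We regard the coefficients of $Q$ as commuting operators on $R'$. For $0<k<N$, Lemma \ref{LemmaCommutator} shows that $\sum_jy_j^k$ is unchanged on multiplication by $z$. So this sum acts on $R'$ as zero. The coefficient of $T^k$ in the formal series $\log Q(T)$ is a rational multiple of $\sum_jy_j^k$. It follows that $Q(T)\equiv1\pmod{T^N}$.

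On the other hand, each contribution to the coefficient of $T^k$ in $Q$ involves at least $k/\ell$ nonconstant coefficients of $A$. Therefore $\beta^{p^n}\equiv1\pmod{p^K}$ on $R'$, where $K=\lceil N/\ell\rceil$.

Letting $T$ act as $\beta$, we may now view $R'/p^KR'$ as a module over the finite local ring $S=(\Z/p^K)[T]/(T^{p^n}-1)$. As $\beta\equiv x^{-1}\pmod p$, Nakayama's lemma shows that it has $r_n$ generators. Its order is $|S|^{r_n}$, so it is free of rank $r_n$. The cokernel of $1-\beta$ on $R'$ therefore surjects onto $(\Z/p^K)^{r_n}$.
\end{proof}

We can now prove the second claim of Theorem \ref{TheoremGraphs}. Choose a good pair as in the second part of Lemma \ref{LemmaGoodPair}. Let $m$ be a large power of $p$, and put
\[ f=x-1+my,\qquad h=f^*f. \]
Then $h_1=m^2+2$ and $\sum_{g\neq1}|h_g|\leq4m+2$, so $h$ is dominant. Consider the tower given by Lemma \ref{LemmaDoubling}. Since $p$ is odd, its Iwasawa module is $\Lambda/D_+\Lambda\oplus\Lambda/D_-\Lambda$. Modulo $p$ we have
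\[ D_+\equiv-2t^{-1}(t-1)^2,\qquad D_-\equiv-2x^{-1}(x-1)^2, \]
and so $\mu=0$ by Lemma \ref{LemmaMu}. Finally $\det h=(\det f)^2$. Thus \eqref{TreeFormula} and Proposition \ref{PropDeterminant} give
\[ \ord_p\kappa(X_n)\geq2Nr_n-dn, \]
and we conclude by \eqref{Size}.

\subsection{The general case}

We return to an arbitrary good pair, and prove the first claim of Theorem \ref{TheoremGraphs}. The branched vertices will take over the role played by the factors $x-1$ in Proposition \ref{PropCokernel}. Let $m$ be a large power of $p$, and put
\[ \lambda=2(m+1),\qquad u=(1-my)(1-my^{-1}),\qquad h=u-\lambda. \]
Then $h_1=m^2-2m-1$ and $\sum_{g\neq1}|h_g|=2m$, so $h$ is dominant.

Start with the graph of Lemma \ref{LemmaDoubling}. Add two vertices $v'_+$ and $v'_-$, each carrying the closed subgroup generated by $x$. For each sign, add $\lambda$ edges labeled $1$ from $v_\pm$ to $v'_\pm$, and $\lambda$ edges labeled $y$ from $v_\pm$ to $v'_\mp$. The graphs $X_n$ remain connected, and they still have an involution exchanging the signs.

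Identify a coset $\langle x\rangle\gamma$ with $\nu\gamma\in\nu R$. The even and odd parts of the Laplacian are then the following operators on $R\oplus\nu R$:
\[ \Delta_\pm=\begin{pmatrix}D_\pm+2\lambda&-\lambda(1\pm y^{-1})\\-\lambda\nu(1\pm y)&2\lambda p^n\end{pmatrix}. \]
The augmentations of $D_++2\lambda$ and $D_-+2\lambda=2u$ are $4(m+1)$ and $2(1-m)^2$. So both elements are units of $R$. Consequently $\Pic X_n\otimes\Z_p$ is generated by the vertices above $v'_\pm$. In the limit, the Iwasawa module is a quotient of $(\Lambda/(x-1)\Lambda)^2$. Lemma \ref{LemmaMu} and additivity give $\mu=0$.

Up to a unit of $\Z_p$, the determinant of $\Delta_-$ equals the determinant of its Schur complement on $\nu R$. Since $\nu$ acts on $\nu R$ as $p^n$, this complement is $T_\psi$, where
\[ \psi=2\lambda-\frac{\lambda^2}{2}(2-y-y^{-1})u^{-1},\qquad u^{-1}=\frac{1}{1-m^2}\sum_{k\in\Z}m^{|k|}y^k. \]
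Expand $\psi=\sum c_ky^k$. Our choice of $\lambda$ makes the constant term vanish:
\[ c_0=2\lambda-\frac{\lambda^2}{2}\cdot\frac{2-2m}{1-m^2}=2\lambda-\frac{\lambda^2}{m+1}=0. \]
For $k\neq0$ we have $c_k\in m^{|k|-1}\Z_p$. Lemma \ref{LemmaCompression} now shows that $T_\psi W\subset p^{n+N-1}W$. As $W$ is a direct summand of $\nu R$, we find that $\ord_p\det\Delta_-\geq Nr_n$.

The graph $X_n$ has $2p^{(d-1)n}(p^n+1)$ vertices. Connectedness implies that $\det\Delta_-\neq0$, and ${\det}'\Delta_+$ is an integer. Hence \eqref{MatrixTree} gives
\[ \ord_p\kappa(X_n)\geq Nr_n-(d-1)n. \]
By \eqref{Size}, this finishes the proof of Theorem \ref{TheoremGraphs}.

\subsection{Proof of Theorem \ref{TheoremIrregular}}

Let $G$ be the group of Section \ref{Heisenberg}. There $(U,V)$ is a good pair with $a=1$, and the conjugates of $y$ commute. Let $F$ be free on $x,y,y',t$. For $\alpha\in\Z_p$, map $F$ to $G$ by sending $y'$ to $y^\alpha$, and the other generators to the elements with the same names. Fix a power $m$ of $p$ so large that $h=f^*f$ is dominant, where
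\[ f=x-1+my+py'. \]
Lemma \ref{LemmaDoubling} gives an unbranched tower for each $\alpha$. It has $\mu=0$, exactly as in Section \ref{Unbranched}. Let $e_n(\alpha)$ be the valuation of the number of spanning trees in its $n$th layer. This depends only on $\alpha$ modulo $p^n$. We will see that its growth is very different for positive and negative integers $\alpha$.

First let $\alpha$ be a positive integer. Then $f$ maps to $x-A(y)$, where $A=1-mT-pT^\alpha$. By \eqref{TreeFormula} and Proposition \ref{PropDeterminant}, for $n\geq2$ we have
\begin{equation}\label{Large}
e_n(\alpha)\geq\frac{2(p-1)}{\alpha p^2}\,p^{3n}-3n.
\end{equation}

Now let $\alpha=-b$ be a negative integer. We claim that
\begin{equation}\label{Small}
e_n(\alpha)=O(n^2p^{2n}).
\end{equation}
This time $A=1-mT-pT^{-b}$. Its $p$-adic logarithm is a Laurent series $\sum_{i\in\Z}l_iT^i$, with $l_i\in p\Z_p$ tending to $0$ as $|i|\to\infty$. The constant term is
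\[ l_0=-\sum_{j\geq1}\frac1j\binom{(b+1)j-1}{j-1}(pm^b)^j. \]
The term with $j=1$ has smaller valuation than all the others, so $l_0\neq0$. Choose a power $q_0$ of $p$ such that $\ord_pl_i>\ord_pl_0$ whenever $|i|\geq q_0$.

We estimate the determinants in \eqref{TreeFormula} by decomposing the regular representation. The constituents $\rho$ on which $t^{q_0}$ acts trivially make up the regular representation of a quotient of $\Gamma_n$, of order at most $q_0p^{2n}$. On it, $D_+$ and $h$ are integer matrices whose complex eigenvalues are bounded independently of $n$. The products of their nonzero eigenvalues are nonzero integers of size $\exp O(p^{2n})$. So these $\rho$ contribute $O(p^{2n})$.

Let $\rho$ be any other irreducible representation, with parameters $(\theta,\xi,\eta)$ and dimension $q$. Then $\theta$ has order $pq$, and $q\geq q_0$. The scalar $2-\theta-\theta^{-1}$ has valuation $2/(q(p-1))$, which is less than $2$. The congruence of Lemma \ref{LemmaDoubling} therefore gives
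\[ \ord_p\det\rho(D_+)=\frac{2}{p-1}. \]
Next consider $\det\rho(f)$, which is given by \eqref{HeisenbergDet}. The product appearing there is congruent to $1$ modulo $p$. So if $\xi\neq1$, then $\ord_p\det\rho(f)=\ord_p(\xi-1)<1$. If $\xi=1$, the determinant has the same valuation as
\[ \log\prod_{\omega^q=\eta}A(\omega)=q\sum_{i\in\Z}l_{iq}\eta^i, \]
namely $\ord_pq+\ord_pl_0$. In all cases the valuation is at most $n+\ord_pl_0$. Each $\rho$ occurs $\dim\rho$ times in the regular representation, and so \eqref{SumOfDimensions} proves \eqref{Small}.

Finally, for each $k\geq1$ consider the sets
\begin{align*}
&\{\alpha\in\Z_p\mid e_n(\alpha)>p^{3n}/n\text{ for some }n\geq k\},\\
&\{\alpha\in\Z_p\mid e_n(\alpha)<n^3p^{2n}\text{ for some }n\geq k\}.
\end{align*}
They are open, because each $e_n$ is locally constant. By \eqref{Large} the first contains the positive integers, and by \eqref{Small} the second contains the negative integers. So both are dense. By Baire's theorem, some $\alpha$ belongs to all of these sets, and its tower satisfies each inequality of Theorem \ref{TheoremIrregular} infinitely often.

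A nonzero polynomial in $n$ and $p^n$ is asymptotic to $cn^ip^{jn}$, for some $c\neq0$ and integers $i,j\geq0$. If it agreed with $e_n(\alpha)$ for large $n$, one inequality would force $j\leq2$ and the other would force $j\geq3$. This completes the proof.

\end{document}
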